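\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dx}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\title{Anisotropic growth and the Gaussian free field:\\
a proof without steepest descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle \sloppy

\begin{abstract}
Borodin and Ferrari showed that in their $2+1$ dimensional growth model the joint
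moments of the centered height function, taken at distinct space-like points,
converge to those of the Gaussian free field. We give a short proof of this
theorem in its original pointwise form, starting from the jump rules.

There are three steps: (1) A joint cumulant of heights is a finite sum of traces
of products of spectral projections of Jacobi matrices and diagonal contractions.
(2) All factors converge strongly and one block of each product converges in
trace norm. (3) The limiting traces are Cauchy integrals, which cancel unless the
order is two. No asymptotics of a correlation kernel or of special functions are
used. The limit shape and the one-point central limit theorem follow from the
same operators.
\end{abstract}

\tableofcontents

\section{Introduction}

The Gaussian free field is by now known to describe the fluctuations of many
random stepped surfaces, see e.g.~\cite{Ken08,BF14,Dui13,Kua14,Pet15,BG18,Hua26}.
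The results are of two kinds. Some concern the height function integrated against
test functions, and for these there are efficient algebraic methods. Others give
the joint moments of the heights at individual points. These are more delicate,
since each height has diverging variance while the joint moments have finite
limits, and they are usually derived from a detailed asymptotic analysis of a
correlation kernel.

A basic result of the second kind is the theorem of Borodin and
Ferrari~\cite[Theorem~1.3]{BF14} on a growth model in the anisotropic KPZ class.
The purpose of this paper is to prove it by a soft argument, in which the only
limits that have to be computed are those of the entries of explicit diagonal and
tridiagonal matrices. We first recall the model and the statement.

\subsection{The growth model}

The model consists of particles labeled by pairs $(k,m)$, $1\le k\le m$, where
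$m$ is called the level. Their positions $y^m_k\in\Z$ interlace:
\begin{equation}\label{eqInterlace}
y^{m+1}_k\le y^m_k<y^{m+1}_{k+1}.
\end{equation}
(The coordinates of~\cite{BF14} are $x^m_k=y^m_k-m$.) Initially $y^m_k=k-1$.
Every particle tries to step to the right at rate one, independently of the
others. The attempt of $(k,m)$ is \emph{blocked} if $y^m_k=y^{m-1}_k$. Otherwise
$y^m_k$ increases by one, and so does every $y^{m+j}_{k+j}$, $j\geq1$, that was
equal to $y^m_k+j$; these particles are \emph{pushed}. In particular, for each
$n$ the levels $1,\dots,n$ form a Markov chain on their own. The \emph{height
function} is
\begin{equation}
h(x,n,t)=\#\{k : y^n_k(t)-n>x\}.
\end{equation}

\subsection{Multipoint fluctuations}

Let $\mathcal D$ be the set of $(\nu,\eta,\tau)\in\R_{>0}^3$ with
$|\sqrt\eta-\sqrt\tau|<\sqrt\nu<\sqrt\eta+\sqrt\tau$. To
$\varkappa=(\nu,\eta,\tau)\in\mathcal D$ one attaches the point $\Omega$ of the
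upper half-plane $\HH$ determined by
\begin{equation}\label{eqOmega}
|\Omega|^2=\eta/\tau,\qquad |1-\Omega|^2=\nu/\tau,
\end{equation}
and, for a large parameter $L$, the random variables
\begin{equation}
h_L(\varkappa)=h\bigl([(\nu-\eta)L]+\tfrac12,[\eta L],\tau L\bigr),\qquad
H_L(\varkappa)=\sqrt\pi\,\bigl(h_L(\varkappa)-\E h_L(\varkappa)\bigr).
\end{equation}
The Dirichlet Green function of $\HH$ is
$\mathcal G(z,w)=-\frac1{2\pi}\ln\bigl|\frac{z-w}{z-\bar w}\bigr|$.

\begin{thm}[{\cite[Theorem 1.3]{BF14}}]\label{ThmMain}
Let $\varkappa_i=(\nu_i,\eta_i,\tau_i)$, $i=1,\dots,N$, be distinct points of
$\mathcal D$ satisfying the space-like condition
\begin{equation}\label{eqSpaceLike}
\tau_1\le\dots\le\tau_N,\qquad \eta_1\ge\dots\ge\eta_N,
\end{equation}
and let $\Omega_i=\Omega(\varkappa_i)$. Then
\begin{equation}\label{eqWick}
\lim_{L\to\infty}\E\bigl(H_L(\varkappa_1)\cdots H_L(\varkappa_N)\bigr)
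=\sum_{\mathcal P}\prod_{\{i,j\}\in\mathcal P}\mathcal G(\Omega_i,\Omega_j),
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,N\}$ into pairs. For
odd $N$ the limit is zero.
\end{thm}

Equalities are allowed in (\ref{eqSpaceLike}), so any number of the points may
share the same level and time.

\subsection{Limit shape and one-point fluctuations}

The other two asymptotic results stated in the introduction of~\cite{BF14} can be
obtained with little extra work. They play no role in the proof of
Theorem~\ref{ThmMain}.

\begin{thm}[{\cite[Theorem 1.2 and the formula following it]{BF14}}]\label{ThmOnePoint}
For $\varkappa=(\nu,\eta,\tau)\in\mathcal D$,
\begin{equation}\label{eqShape}
\lim_{L\to\infty}\frac{\E h_L(\varkappa)}L
=\eta+\frac1\pi\Im\bigl(\tau\Omega+\nu\ln(1-\Omega)-\eta\ln\Omega\bigr),
\end{equation}
and all moments of
$(h_L(\varkappa)-\E h_L(\varkappa))/\sqrt{(2\pi^2)^{-1}\ln L}$ converge to those
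of the standard normal law.
\end{thm}

\subsection{The method}

We encode a function $f$ of a position on level $n$ at time $t$ by
$z^{-n}e^{tz}\sum_yf(y)(1-z)^y$. In this encoding both the time evolution and the
passage to a lower level act trivially. This gives the joint generating function
of the heights as one finite determinant, and their cumulants as traces.

Multiplication by $y$ becomes the operator $(z-1)(\partial_z+n/z-t)$. For
$n\approx\eta L$ and $t=\tau L$ its leading part is multiplication by
$L(z-1)(\eta/z-\tau)$, which equals $L\tau|1-z|^2$ on the circle
$|z|^2=\eta/\tau$. The half-line $\{y\ge\nu L\}$ should therefore turn into the
arc of this circle on which $|1-z|^2\ge\nu/\tau$. The endpoints of the arc are
$\Omega$ and $\overline\Omega$, which explains (\ref{eqOmega}). After a diagonal
conjugation the operator is self-adjoint, and the spectral theorem makes this
picture rigorous in the sense of strong convergence.

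Strong convergence does not control traces, and here one more observation is
needed. At one of the $N$ points we count the particles on the left instead of
those on the right. This only changes the sign of the cumulant, but it separates
the arc of that point from all the others. As a result each trace contains a
factor that converges in trace norm, and one such factor is enough.

\subsection{Connections with earlier work}

The proof in~\cite{BF14} computes a correlation kernel as a double contour
integral and extends it to all three types of lozenges and to particle currents.
It then uses steepest descent to analyze the kernel in the bulk, at the edge and
in between, and sums the oscillating expansions along disjoint paths, following
Kenyon~\cite{Ken08}. Kuan~\cite{Kua14} turned this scheme into a general theorem
and Petrov~\cite{Pet15} applied it to polygons; see~\cite{DFZ26} for a recent use
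of steepest descent for the Airy line ensemble. None of these steps appears
below. The results of~\cite{Dui13,BB14,BG18} concern integrals of the height
function against test functions, and do not by themselves give (\ref{eqWick}).

The work closest to ours is that of Breuer and Duits~\cite{BD17} and especially
Duits~\cite{Dui18}. The idea of writing cumulants of multi-time linear statistics
in terms of recurrence matrices, and of using only the limits of the recurrence
coefficients, is theirs. They treat polynomial and $C^1$ test functions, for which
the variance stays bounded. Passing to the limit in spectral projections by
strong resolvent convergence is a device of Borodin and Olshanski~\cite{BO07},
who used it for local limits, including those of the Charlier ensemble. What we
add is the trace norm argument of Proposition~\ref{PropLimit}, which lets these
two ideas reach indicator functions. It is in the spirit of the localization
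principle for Toeplitz determinants with separated singularities~\cite{Bas79}.

The remaining ingredients are known in substance, and we include their short
proofs. Lemma~\ref{LemGenerator} is the intertwining relation of~\cite{BF14},
checked on the generator as in~\cite{WW09}. Proposition~\ref{PropDet} is a form
of the free fermion transfer matrix method, cf.~\cite{OR03}.
Lemma~\ref{LemCycles} and the final double integral are taken
from~\cite{Ken08,BF14}. The reduction of the one-point central limit theorem to
the variance is due to~\cite{CL95,Sos02}, and we use it in the form
of~\cite{HKPV06}. We quote without proof only the textbook properties of Charlier
polynomials listed in Section~\ref{SectCharlier} and one theorem on spectral
convergence, stated in Appendix~\ref{Appendix}.

\medskip
\textbf{Outline.} Section~\ref{SectDynamics} leads from the jump rules to a trace
formula for the cumulants. In Section~\ref{SectJacobi} we rewrite the formula in
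a Hilbert space and let $L\to\infty$. The limit is evaluated in
Section~\ref{SectCorr}, which completes the proof of Theorem~\ref{ThmMain}.
Theorem~\ref{ThmOnePoint} is proved in Section~\ref{SectOnePoint}.

\section{Dynamics along space-like paths}\label{SectDynamics}

In this section we fix levels $n_1\ge\dots\ge n_N\ge1$, times
$0<t_1\le\dots\le t_N$, and indicator functions $\chi_1,\dots,\chi_N$ of subsets
of $\Z_{\ge0}$. The goal is an exact formula for the joint cumulant of
\begin{equation}
X_i=\sum_{k=1}^{n_i}\chi_i\bigl(y^{n_i}_k(t_i)\bigr),\qquad i=1,\dots,N.
\end{equation}

\subsection{Measures that depend only on the top level}

Call $Y=(y^1,\dots,y^n)$ a \emph{pattern} if it satisfies (\ref{eqInterlace}),
and let $\mathcal L$ be the generator of the dynamics on patterns with $n$ levels.
A function $g$ on $\Z^n$ defines weights $\mu_g(Y)=g(y^n)$ on patterns. We write
$e_1,\dots,e_n$ for the standard basis of $\Z^n$.

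\begin{lem}\label{LemGenerator}
If $g$ is antisymmetric, then $\mu_g\mathcal L=\mu_{\nabla g}$, where
$\nabla g(y)=\sum_{k=1}^n\bigl(g(y-e_k)-g(y)\bigr)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemGenerator}]
Fix a pattern $Y$, and let $b$ be the number of pairs $(k,m)$, $m<n$, with
$y^{m+1}_k=y^m_k$. Exactly $b$ particles are blocked, so the chain leaves $Y$ at
rate $n(n+1)/2-b$.

We sort the jumps into $Y$ according to the highest particle $(k,m)$ that they
move. Let $(k-j,m-j)$, $0\le j\le c$, be the longest string with
$y^{m-j}_{k-j}=y^m_k-j$. The moved particles form an initial part of this string.
In fact they form all of it, since moving back a proper part would violate a
strict inequality in (\ref{eqInterlace}). Thus the only possible predecessor is
the array $Y'$ obtained by moving the string one step to the left. If $Y'$ is a
pattern, it does jump to $Y$ at rate one, through an attempt of $(k-c,m-c)$.

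The only inequalities that can fail in $Y'$ are weak ones, and $Y'$ is a pattern
iff $y^{m-j+1}_{k-j}<y^{m-j}_{k-j}$ for all $0\le j\le c$ with $m-j<n$. Since
$y^{m-j+1}_{k-j}\le y^m_{k-1}-(j-1)$ for $j\geq1$, the conditions with $j\ge1$
hold as soon as
\begin{equation}\label{eqGap}
k=1\quad\text{or}\quad y^m_{k-1}<y^m_k-1.
\end{equation}

If $m<n$, the condition with $j=0$ reads $y^{m+1}_k<y^m_k$, and it implies
(\ref{eqGap}) because $y^m_{k-1}<y^{m+1}_k$. This gives $n(n-1)/2-b$
predecessors, each of weight $g(y^n)$. If $m=n$ and (\ref{eqGap}) holds, we get a
predecessor of weight $g(y^n-e_k)$. If $m=n$ and (\ref{eqGap}) fails, then
$y^n-e_k$ has two equal entries, so there is no predecessor and $g(y^n-e_k)=0$.
Altogether $b$ cancels, and
$(\mu_g\mathcal L)(Y)=\sum_kg(y^n-e_k)-ng(y^n)$.
\end{proof}

\subsection{A determinantal generating function}

Let $\mathcal F$ be the space of functions $f:\Z\to\C$ that vanish for $y<0$ and
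satisfy $|f(y)|\le C^{y+1}/y!$ for some $C$. Equivalently, $\sum_yf(y)u^y$ is an
entire function of exponential type. Let $V_n$ be the space of such entire
functions multiplied by $z^{-n}$. Then
\begin{equation}\label{eqPhi}
(\Phi_{n,t}f)(z)=z^{-n}e^{tz}\sum_{y\ge0}f(y)(1-z)^y
\end{equation}
is a bijection $\mathcal F\to V_n$. Write $[z^k]$ for a Laurent coefficient at
$0$, $w_t(y)=e^{-t}t^y/y!$ for the Poisson weight, and
$Sf(y)=\sum_{u\le y}f(u)$. Convolution with $w_s$ multiplies the sum in
(\ref{eqPhi}) by $e^{-sz}$, and $S$ divides it by $z$. Hence
\begin{gather}
\Phi_{n,t+s}(w_s*f)=\Phi_{n,t}f,\label{eqPhiTime}\\
[z^{-n}]\Phi_{n,t}f=Sf(\infty),\label{eqPhiMass}\\
Sf\in\mathcal F\ \text{ and }\ \Phi_{n-1,t}Sf=\Phi_{n,t}f
\qquad\text{if }Sf(\infty)=0.\label{eqPhiLevel}
\end{gather}
Define linear maps $A_i:V_{n_1}\to V_{n_i}\subset V_{n_1}$ by
\begin{equation}
A_i\Phi_{n_i,t_i}f=\Phi_{n_i,t_i}(\chi_if),\qquad
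A_iz^k=0\quad\text{for }-n_1\le k<-n_i.
\end{equation}

\begin{prop}\label{PropDet}
For any $s_1,\dots,s_N\in\C$,
\begin{equation}\label{eqDet}
\E\prod_{i=1}^N(1+s_i)^{X_i}
=\det\Bigl[[z^{-k}]\,(1+s_NA_N)\cdots(1+s_1A_1)\,z^{-j}\Bigr]_{j,k=1}^{n_1}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{PropDet}]
Start from the delta measure at the initial pattern with $n_1$ levels. For
$i=1,\dots,N$ in turn, sum out the levels above $n_i$, run the dynamics until
time $t_i$, and multiply the measure by $\prod_k(1+s_i\chi_i(y^{n_i}_k))$. At the
end sum out all remaining levels. Since lower levels evolve autonomously, the
Markov property shows that the resulting number is the left side of
(\ref{eqDet}).

Suppose that at some stage, with $n$ levels at time $t$, the measure is
$c\det[f_j(y^n_k)]_{j,k=1}^n$ with $f_j\in\mathcal F$. It is summable, because
the number of patterns below $y^n$ grows polynomially. Let
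$M=(1+s_NA_N)\cdots(1+s_iA_i)$ be the product, possibly empty, over the
multiplications still to be done. We claim that each operation preserves this
form of the measure, as well as the number
\begin{equation}\label{eqInvariant}
c\det\bigl[[z^{-k}]M\Phi_{n,t}f_j\bigr]_{j,k=1}^n.
\end{equation}

\textbf{(a) Running the dynamics for time $s$.} The jump rates are bounded and
$\nabla$ preserves antisymmetry, so Lemma~\ref{LemGenerator} gives
$\mu_ge^{s\mathcal L}=\mu_{e^{s\nabla}g}$. Thus $f_j$ is replaced by $w_s*f_j$,
and (\ref{eqPhiTime}) applies.

\textbf{(b) The $i$th multiplication.} Here $f_j$ is replaced by
$(1+s_i\chi_i)f_j$. So $\Phi_{n,t}f_j$ acquires the factor $1+s_iA_i$ that $M$
loses.

\textbf{(c) Summing out level $n$.} After a linear change of $f_1,\dots,f_n$ with
determinant one, we may assume that $Sf_j(\infty)=0$ for $j<n$. Given
$y^{n-1}=(u_1,\dots,u_{n-1})$, the variables $y^n_k$ range independently over
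$(u_{k-1},u_k]$, where $u_0=-\infty$ and $u_n=\infty$. The new measure is
therefore $c$ times
\begin{equation*}
\det\bigl[Sf_j(u_k)-Sf_j(u_{k-1})\bigr]_{j,k=1}^n
=\det\bigl[Sf_j(u_k)\bigr]_{j,k=1}^n
=Sf_n(\infty)\det\bigl[Sf_j(u_k)\bigr]_{j,k=1}^{n-1}.
\end{equation*}
The maps $A_i$ left in $M$ take values in $V_{n-1}$, so $M$ does not change the
coefficient of $z^{-n}$. By (\ref{eqPhiMass}), the column $k=n$ in
(\ref{eqInvariant}) is $(0,\dots,0,Sf_n(\infty))$. Expanding along it and using
(\ref{eqPhiLevel}) proves the claim.

At the end $n=0$, and (\ref{eqInvariant}) is the result of the procedure. At the
start take $c=1$ and $f_j=\Phi_{n_1,0}^{-1}z^{-j}$, so that (\ref{eqInvariant})
is the right side of (\ref{eqDet}). These $f_j$ are supported in
$\{0,\dots,n_1-1\}$, so the corresponding measure is concentrated on the initial
pattern. Its mass is one, by the claim with $s_1=\dots=s_N=0$.
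\end{proof}

\subsection{Cumulants as sums over cycles}

Let $\Pi$ be the projection of $V_{n_1}$ onto the span of
$z^{-1},\dots,z^{-n_1}$ that keeps the principal part, and set
$\Pi_{ij}=\Id_{i>j}-\Pi$. A \emph{cycle} is a sequence $(i_0,\dots,i_N)$ in which
$i_0=i_N=1$ and $i_1,\dots,i_{N-1}$ is an ordering of $2,\dots,N$.

\begin{prop}\label{PropCum}
For $N\ge2$, the joint cumulant of $X_1,\dots,X_N$ is
\begin{equation}\label{eqCum}
\cum(X_1,\dots,X_N)=-\sum_{\mathrm{cycles}}
\tr\bigl(\Pi_{i_0i_1}A_{i_1}\Pi_{i_1i_2}A_{i_2}\cdots\Pi_{i_{N-1}i_N}A_{i_N}\bigr).
\end{equation}
Each product has finite rank, because $\Pi_{i_0i_1}=-\Pi$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{PropCum}]
The cumulant is the coefficient of $s_1\cdots s_N$ in the logarithm of
(\ref{eqDet}). Let $A_I$ be the product of the $A_i$, $i\in I$, in decreasing
order of the indices. From $\ln\det(1+R)=-\sum_m\frac1m\tr(-R)^m$ we find that
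this coefficient equals
\begin{equation*}
-\sum_{m\geq1}\frac1m\sum_{(I_1,\dots,I_m)}
\tr\bigl((-\Pi)A_{I_1}\cdots(-\Pi)A_{I_m}\bigr),
\end{equation*}
with the inner sum over ordered partitions of $\{1,\dots,N\}$ into nonempty
blocks. By cyclicity of the trace we may drop $1/m$ and require $1\in I_m$. The
indices, read from left to right, are then the entries $i_1,\dots,i_N$ of a
cycle. For a given cycle, a new block must begin at $i_l$ if $i_{l-1}<i_l$, and
it may or may not begin there if $i_{l-1}>i_l$. Summing over these choices puts
$-\Pi$, respectively $1-\Pi$, in front of $A_{i_l}$.
\end{proof}

\section{Jacobi operators and their limits}\label{SectJacobi}

We now conjugate each $A_i$ to an orthogonal projection. The space-like condition
will guarantee that all factors in (\ref{eqCum}) become contractions.

\subsection{The Charlier basis}\label{SectCharlier}

For $t>0$ define functions $q_m$ on $\Z_{\ge0}$ by
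\begin{equation}\label{eqCharlier}
\sqrt{w_t(y)}\,e^{tz}(1-z)^y=\sum_{m\ge0}\sqrt{t^m/m!}\;q_m(y)\,z^m.
\end{equation}
These are the normalized Charlier polynomials multiplied by $\sqrt{w_t}$, see
e.g.~\cite[Section~9.14]{KLS10}. They are orthonormal in $\ell^2(\Z_{\ge0})$, and
they form a basis because $w_t$ has exponential moments. They satisfy the
recurrence
\begin{equation}\label{eqRec}
y\,q_m=-\sqrt{t(m+1)}\,q_{m+1}+(m+t)\,q_m-\sqrt{tm}\,q_{m-1},
\end{equation}
and hence the Christoffel--Darboux formula
\begin{equation}\label{eqCD}
K(x,y):=\sum_{m=0}^{n-1}q_m(x)q_m(y)
=\sqrt{nt}\;\frac{q_n(x)q_{n-1}(y)-q_{n-1}(x)q_n(y)}{y-x}.
\end{equation}

We work in $L^2(\T)$, where $\T=\{|\zeta|=1\}$, with the orthonormal basis
$\zeta^k$, $k\in\Z$. Functions are identified with multiplication operators. Let
$U_{n,t}:\ell^2(\Z_{\ge0})\to L^2(\T)$ be the isometry $q_m\mapsto\zeta^{m-n}$,
and put
\begin{equation}
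Q_i=U_{n_i,t_i}\,\chi_i\,U_{n_i,t_i}^*,\qquad
d_i(k)=\sqrt{\frac{(n_i+k)!}{n_i!\,t_i^{\,k}}},
\end{equation}
with $d_i(k)=0$ for $k<-n_i$. Each $Q_i$ is an orthogonal projection. For
$i\ne j$ define
\begin{equation}\label{eqG}
G_{ij}\zeta^k=(\Id_{i>j}-\Id_{k<0})\,\frac{d_i(k)}{d_j(k)}\,\zeta^k,\qquad
B_{ij}=Q_iG_{ij}Q_j,
\end{equation}
with $G_{ij}\zeta^k=0$ for $k<-n_j$. These operators are contractions. Indeed,
the monotonicity of the levels and times gives
\begin{align}
\frac{d_i(k)^2}{d_j(k)^2}&=\prod_{l=1}^{k}\frac{(n_i+l)\,t_j}{(n_j+l)\,t_i}\le1,
&&i>j,\quad k\ge0,\\
\frac{d_i(-k)^2}{d_j(-k)^2}&=\prod_{l=0}^{k-1}\frac{(n_j-l)\,t_i}{(n_i-l)\,t_j}
\le\Bigl(\frac{n_jt_i}{n_it_j}\Bigr)^k\le1,
&&i<j,\quad 1\le k\le n_j.\label{eqGeometric}
\end{align}

\begin{prop}\label{PropHilbert}
For $N\ge2$,
\begin{equation}\label{eqCumB}
\cum(X_1,\dots,X_N)=-\sum_{\mathrm{cycles}}
\tr\bigl(B_{i_0i_1}B_{i_1i_2}\cdots B_{i_{N-1}i_N}\bigr).
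\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{PropHilbert}]
Let $D_i$ act on $V_{n_1}$ termwise by $z^k\mapsto d_i(k)\zeta^k$. For
$f\in\mathcal F$ we have $f/\sqrt{w_{t_i}}\in\ell^2$, and (\ref{eqCharlier})
gives
\begin{equation*}
D_i\Phi_{n_i,t_i}f=\sqrt{t_i^{n_i}/n_i!}\;U_{n_i,t_i}\bigl(f/\sqrt{w_{t_i}}\bigr).
\end{equation*}
So $D_i$ maps $V_{n_1}$ into $L^2(\T)$, and
\begin{equation}\label{eqConj}
D_iA_i=Q_iD_i.
\end{equation}
Moreover $D_i\Pi_{ij}=G_{ij}D_j$ on $V_{n_j}$, whence
$D_i\Pi_{ij}A_j=G_{ij}Q_jD_j$. If $W$ is one of the products in (\ref{eqCum}),
it follows that $D_1W=W'D_1$ with
$W'=G_{i_0i_1}Q_{i_1}\cdots G_{i_{N-1}i_N}Q_{i_N}$. The ranges of $W$ and $W'$
lie in the spans of $z^{-1},\dots,z^{-n_1}$ and of
$\zeta^{-1},\dots,\zeta^{-n_1}$, and $D_1$ is an isomorphism between these two
spaces. Hence $\tr W=\tr W'$, and it remains to use $Q_i^2=Q_i$.
\end{proof}

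\subsection{Strong convergence}

\begin{lem}\label{LemStrong}
Let $(a,n,t)/L\to(\nu,\eta,\tau)\in\R_{>0}^3$ as $L\to\infty$, and set
$r=\sqrt{\eta/\tau}$. Let $\varphi$ be a bounded right-continuous function on
$[0,\infty)$, continuous except possibly for a jump at $1$. Then
\begin{equation}
U_{n,t}\,\varphi(y/a)\,U_{n,t}^*\to
\varphi\Bigl(\frac\tau\nu\,|1-r\zeta|^2\Bigr)\qquad\text{strongly}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemStrong}]
Write $U=U_{n,t}$. The operator $J=U(y/a)U^*$ is self-adjoint and nonnegative. By
(\ref{eqRec}), for each fixed $k\in\Z$,
\begin{equation*}
J\zeta^k\to\nu^{-1}\bigl(\eta+\tau-\sqrt{\eta\tau}\,(\zeta+\zeta^{-1})\bigr)\zeta^k
=\frac\tau\nu\,|1-r\zeta|^2\zeta^k.
\end{equation*}
The limiting operator is bounded and has no eigenvalues. On $[0,\infty)$ we can
write $\varphi=\varphi_1+\varphi_2\Id_{(-1,1)}$ with $\varphi_1,\varphi_2$
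bounded and continuous, so Lemma~\ref{LemSpectral} gives the stated limit for
$\varphi(J)$. Finally, $U\varphi(y/a)U^*=\varphi(J)UU^*$ and $UU^*\to1$ strongly.
\end{proof}

\subsection{Convergence in trace norm}\label{SectTraceNorm}

We turn to the setting of Theorem~\ref{ThmMain} with $N\ge2$. Put
\begin{equation}\label{eqScaling}
n_i=[\eta_iL],\qquad t_i=\tau_iL,\qquad a_i=[(\nu_i-\eta_i)L]+n_i+1.
\end{equation}
Then $a_i/L\to\nu_i$, and $h_i:=h_L(\varkappa_i)$ is the number of $k$ with
$y^{n_i}_k(t_i)\ge a_i$. Write $\Omega_i=r_ie^{\I\theta_i}$ with
$0<\theta_i<\pi$. By (\ref{eqSpaceLike}) we have $r_1\ge\dots\ge r_N$, and
$r_i=r_j$ only if $(\eta_i,\tau_i)=(\eta_j,\tau_j)$. Points with the same
$(\eta,\tau)$ have distinct $\nu$ and can be renumbered freely. So we may assume
that for every $j\ge2$
\begin{equation}\label{eqFirst}
\text{either }\ r_1>r_j,\qquad\text{or }\ (\eta_1,\tau_1)=(\eta_j,\tau_j)
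\ \text{ and }\ \nu_1<\nu_j.
\end{equation}
In the second case $\theta_1<\theta_j$. We choose
\begin{equation}\label{eqChi}
\chi_1=\Id_{y<a_1},\qquad \chi_j=\Id_{y\ge a_j}\quad(j\ge2),
\end{equation}
so that $X_1=n_1-h_1$ and $X_j=h_j$ for $j\geq2$. By Lemma~\ref{LemStrong} and
(\ref{eqOmega}), $Q_i\to\Id_{\gamma_i}$ strongly, where
\begin{equation}
\gamma_1=\{e^{\I\theta}:|\theta|\le\theta_1\},\qquad
\gamma_j=\{e^{\I\theta}:\theta_j\le\theta\le2\pi-\theta_j\}\quad(j\ge2).
\end{equation}
For $\rho=(\rho_1\ge\dots\ge\rho_N>0)$ and $i\neq j$ define the contractions
\begin{equation}\label{eqGrho}
G_{ij}(\rho)\zeta^k=(\Id_{i>j}-\Id_{k<0})(\rho_i/\rho_j)^k\zeta^k,\qquad
B_{ij}(\rho)=\Id_{\gamma_i}G_{ij}(\rho)\Id_{\gamma_j},
\end{equation}
and write $\mathbf r=(r_1,\dots,r_N)$.

\begin{prop}\label{PropLimit}
As $L\to\infty$, $B_{ij}\to B_{ij}(\mathbf r)$ strongly for all $i\ne j$. For
$i=1$ the convergence holds in trace norm.
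\end{prop}

\begin{proof}[Proof of Proposition~\ref{PropLimit}]
Since $d_i(k)\to r_i^k$ for each $k$, the diagonal contractions $G_{ij}$ converge
strongly to $G_{ij}(\mathbf r)$. This proves the first statement. For the second
we take the two cases of (\ref{eqFirst}) in turn.

\textbf{Case (a): $r_1>r_j$.} The ratio $n_jt_1/(n_1t_j)$ in (\ref{eqGeometric})
tends to $r_j^2/r_1^2<1$. By dominated convergence $G_{1j}$ converges in trace
norm, and by Lemma~\ref{LemTrace}(i) so does $B_{1j}$.

\textbf{Case (b): $(n_1,t_1)=(n_j,t_j)=(n,t)$ and $\nu_1<\nu_j$.} Now
$B_{1j}=-U\chi_1K\chi_jU^*$ with $U=U_{n,t}$. For $0\le x<a_1<a_j\le y$ we expand
$1/(y-x)=\sum_{l\ge0}x^l/y^{l+1}$ in (\ref{eqCD}) and obtain
\begin{equation}\label{eqSeries}
B_{1j}=-\frac{\sqrt{nt}}{a_j}\sum_{l\ge0}\Bigl(\frac{a_1}{a_j}\Bigr)^lE_l\,R\,F_l.
\end{equation}
Here $R=\zeta^0\otimes\zeta^{-1}-\zeta^{-1}\otimes\zeta^0$ is an operator of rank
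two that does not depend on $L$, and
\begin{equation*}
E_l=U\,(y/a_1)^l\,\Id_{y<a_1}\,U^*,\qquad
F_l=U\,(a_j/y)^{l+1}\,\Id_{y\ge a_j}\,U^*.
\end{equation*}
The operators $E_l$ and $F_l$ are self-adjoint contractions, and they converge
strongly by Lemma~\ref{LemStrong}. So $E_lRF_l$ has trace norm at most $2$, and
it converges in trace norm by Lemma~\ref{LemTrace}(i). Since $\sqrt{nt}/a_j$
converges and $a_1/a_j\to\nu_1/\nu_j<1$, dominated convergence applies to
(\ref{eqSeries}).
\end{proof}

\section{Gaussian free field correlations}\label{SectCorr}

It remains to evaluate the limiting traces. The higher cumulants disappear
because of the following identity.

\begin{lem}\label{LemCycles}
For $N\ge3$ and distinct $z_1,\dots,z_N\in\C$,
\begin{equation}
\sum_{\mathrm{cycles}}\ \prod_{l=1}^N\frac1{z_{i_l}-z_{i_{l-1}}}=0.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemCycles}]
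Every cycle arises in a unique way from a cycle on $\{1,\dots,N-1\}$ by inserting
$N$ between two consecutive entries $p,q$. The insertion multiplies the product by
\begin{equation*}
\frac{z_q-z_p}{(z_N-z_p)(z_q-z_N)}=\frac1{z_N-z_p}-\frac1{z_N-z_q},
\end{equation*}
and these factors add up to zero around the shorter cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
The case $N=1$ is trivial, so let $N\ge2$ and keep the notation of
Section~\ref{SectTraceNorm}. By (\ref{eqChi}),
$\cum(h_1,\dots,h_N)=-\cum(X_1,\dots,X_N)$. Every product in (\ref{eqCumB})
begins with some $B_{1j}$, so Proposition~\ref{PropLimit} and
Lemma~\ref{LemTrace}(ii) give
\begin{equation}\label{eqT}
\lim_{L\to\infty}\cum(h_1,\dots,h_N)=T(\mathbf r),\qquad
T(\rho):=\sum_{\mathrm{cycles}}
\tr\bigl(B_{i_0i_1}(\rho)\cdots B_{i_{N-1}i_N}(\rho)\bigr).
\end{equation}

We first compute $T(\rho)$ for $\rho_1>\dots>\rho_N$. Put $z_i=\rho_i\zeta_i$.
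Summing the geometric series in (\ref{eqGrho}), we find that the kernel of
$G_{ij}(\rho)$ with respect to $\dx\zeta_j/(2\pi\I\zeta_j)$ is $z_j/(z_j-z_i)$,
both for $i>j$ and for $i<j$. Therefore, with all arcs oriented counterclockwise,
\begin{equation}\label{eqCauchy}
T(\rho)=\frac1{(2\pi\I)^N}\int_{\rho_1\gamma_1}\dx z_1\cdots
\int_{\rho_N\gamma_N}\dx z_N
\sum_{\mathrm{cycles}}\ \prod_{l=1}^N\frac1{z_{i_l}-z_{i_{l-1}}}.
\end{equation}

Now let $\rho\to\mathbf r$ through strictly decreasing vectors. All
$B_{ij}(\rho)$ converge strongly to $B_{ij}(\mathbf r)$. By (\ref{eqFirst}), the
closed arc $r_1\gamma_1$ is disjoint from $r_j\gamma_j$ for every $j\geq2$. Hence
the kernels of $B_{1j}(\rho)$ and $B_{j1}(\rho)$ converge uniformly, and these
operators converge in Hilbert--Schmidt norm. Each product in (\ref{eqT}) has one
factor of either kind, so $T(\rho)\to T(\mathbf r)$ by Lemma~\ref{LemTrace}(ii).

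For $N\ge3$ we conclude from Lemma~\ref{LemCycles} that $T(\mathbf r)=0$. For
$N=2$, the arc $r_1\gamma_1$ runs from $\overline\Omega_1$ to $\Omega_1$ and
$r_2\gamma_2$ runs from $\Omega_2$ to $\overline\Omega_2$, so
\begin{equation*}
T(\mathbf r)=\frac1{4\pi^2}\int_{r_1\gamma_1}\int_{r_2\gamma_2}
\frac{\dx z_2\,\dx z_1}{(z_1-z_2)^2}
=\frac1{4\pi^2}\int_{r_1\gamma_1}
\Bigl(\frac1{z_1-\overline\Omega_2}-\frac1{z_1-\Omega_2}\Bigr)\dx z_1.
\end{equation*}
This number is real, being a limit of covariances. Taking the real part of the
last integral gives
\begin{equation}
T(\mathbf r)=\frac1{2\pi^2}
\ln\left|\frac{\Omega_1-\overline\Omega_2}{\Omega_1-\Omega_2}\right|
=\frac1\pi\,\mathcal G(\Omega_1,\Omega_2).
\end{equation}

These conclusions apply to every subfamily of $\varkappa_1,\dots,\varkappa_N$.
Thus the joint cumulant of $(H_L(\varkappa_i))_{i\in I}$ tends to
$\mathcal G(\Omega_i,\Omega_j)$ if $I=\{i,j\}$, and to zero if $|I|\ne2$. The
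moment in (\ref{eqWick}) is the sum, over all partitions of $\{1,\dots,N\}$, of
the products of the cumulants of the blocks. Only partitions into pairs survive
in the limit.
\end{proof}

\section{One-point fluctuations}\label{SectOnePoint}

In this section $N=1$. We drop the index from (\ref{eqScaling}), take
$\chi=\Id_{y\ge a}$, and write $h=h_L(\varkappa)$, $\theta=\arg\Omega$ and
\begin{equation}
P(k,l)=\sum_{y\ge a}q_k(y)q_l(y),\qquad \phi_k=q_k(a-1),\qquad\phi_{-1}=0.
\end{equation}
The entries of the projection $P$ obey a dual Christoffel--Darboux formula.

\begin{lem}\label{LemDual}
For $k,l\ge0$ we have
$(l-k)P(k,l)=\sqrt{tk}\,\phi_{k-1}\phi_l-\sqrt{tl}\,\phi_k\phi_{l-1}$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemDual}]
Put $\lambda=t(1-z)(1-v)$. By (\ref{eqCharlier}),
\begin{equation*}
\sum_{k,l\ge0}\sqrt{\frac{t^{k+l}}{k!\,l!}}\;q_k(y)q_l(y)\,z^kv^l
=e^{tzv}w_\lambda(y).
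\end{equation*}
Sum over $y\ge a$ and apply $v\partial_v-z\partial_z$. Since
$\partial_\lambda\sum_{y\ge a}w_\lambda(y)=w_\lambda(a-1)$, the right side
becomes $t(z-v)e^{tzv}w_\lambda(a-1)$. Now compare the coefficients of $z^kv^l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmOnePoint}]
By (\ref{eqDet}) and (\ref{eqConj}),
$\E(1+s)^h=\det[\delta_{kl}+sP(k,l)]_{k,l=0}^{n-1}$. The eigenvalues of
$[P(k,l)]_{k,l<n}$ lie in $[0,1]$, so $h$ has the law of a sum of independent
Bernoulli variables. Using $P^2=P$ we get
\begin{equation}\label{eqMeanVar}
\E h=\sum_{k<n}P(k,k),\qquad \Var h=\sum_{k<n\le l}P(k,l)^2.
\end{equation}
A cumulant of order at least two of a Bernoulli($p$) variable is a polynomial in
$p$ divisible by $p(1-p)$. So all such cumulants of $h$ are $O(\Var h)$, and it
suffices to prove (\ref{eqShape}) and $\Var h\sim(2\pi^2)^{-1}\ln L$.

\textbf{(1) The mean.} Let $\eta_0=(\sqrt\nu-\sqrt\tau)^2$, and apply
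Lemma~\ref{LemStrong} with $k$ in place of $n$. If $k/L\to\eta'$, then $P(k,k)$
tends to $\Id_{\nu<\tau}$ for $0<\eta'<\eta_0$, and to
$1-\pi^{-1}\arg\Omega(\nu,\eta',\tau)$ for $\eta_0<\eta'\le\eta$. By bounded
convergence, $\E h/L$ tends to the integral of this function over $(0,\eta)$. On
the other hand, (\ref{eqOmega}) gives $\tau-\nu/(1-\Omega)-\eta/\Omega=0$, so the
$\eta$-derivative of the right side of (\ref{eqShape}) is
$1-\pi^{-1}\arg\Omega$. As $\eta\downarrow\eta_0$ we have
$\Omega\to1-\sqrt{\nu/\tau}$, and that right side tends to
$\eta_0\Id_{\nu<\tau}$. This proves (\ref{eqShape}).

\textbf{(2) The variance, distant terms.} Let $M=[L(\ln L)^{-1/3}]$. If $k<n$ and
$l-k>M$, then $tl/(l-k)^2=O(L^2/M^2)$. By Lemma~\ref{LemDual} and
$\sum_k\phi_k^2=1$, these terms contribute $O(L^2/M^2)=o(\ln L)$ to
(\ref{eqMeanVar}). We may thus restrict the sum to the window
$n-M\le k<n\le l\le n+M$, over which $\sum(l-k)^{-2}\sim\ln L$.

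\textbf{(3) The variance, main terms.} The estimates below are uniform over
indices within distance $M+1$ of $n$. Set
\begin{equation*}
\xi_k=(nt)^{1/4}(\sin\theta)^{-1/2}\bigl(\phi_k-e^{-\I\theta}\phi_{k-1}\bigr).
\end{equation*}
As $0<\theta<\pi$, the modulus $|\xi_k|$ is comparable to
$(nt)^{1/4}(|\phi_k|+|\phi_{k-1}|)$. Since
$2\sqrt{\eta\tau}\cos\theta=\eta+\tau-\nu$, the recurrence (\ref{eqRec}) and
Lemma~\ref{LemDual} read
\begin{equation}\label{eqXi}
\xi_{k+1}=e^{\I\theta}\xi_k+o(|\xi_k|),\qquad
(l-k)P(k,l)=-\Im(\bar\xi_k\xi_l)+o(|\xi_k\xi_l|).
\end{equation}
By Lemma~\ref{LemStrong}, $P(k,k+1)\to-\pi^{-1}\sin\theta$ whenever $k/L\to\eta$.
So (\ref{eqXi}) with $l=k+1$ gives $|\xi_k|^2=\pi^{-1}+o(1)$, and then
\begin{equation*}
(l-k)^2P(k,l)^2=\frac1{2\pi^2}-\frac12\Re(\bar\xi_k^{\,2}\xi_l^2)+o(1).
\end{equation*}
It remains to show that the sum $Z=\sum\bar\xi_k^{\,2}\xi_l^2/(l-k)^2$ over the
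window is $o(\ln L)$. Replace $\xi_l$ by $\xi_{l+1}$ in $Z$. By (\ref{eqXi}) the
result is $e^{2\I\theta}Z+o(\ln L)$. By summation by parts in $l$ it differs from
$Z$ by $\sum_{k<n}O((n-k)^{-2})=O(1)$. Since $e^{2\I\theta}\ne1$, this forces
$Z=o(\ln L)$.
\end{proof}

\appendix

\section{Two facts from operator theory}\label{Appendix}

We record the two standard facts about operators on a Hilbert space that were
used above.

\begin{lem}\label{LemSpectral}
Let $J_L$ be self-adjoint, and let $J$ be bounded and self-adjoint without
eigenvalues. Suppose that $J_Lv\to Jv$ for all $v$ in a dense subspace contained
in the domain of every $J_L$. Then $\varphi(J_L)\to\varphi(J)$ strongly if
$\varphi$ is a bounded continuous function or the indicator of a bounded open
interval.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemSpectral}]
Let $\lambda\notin\R$. The vectors $u=(J-\lambda)v$ are dense, and
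$(J_L-\lambda)^{-1}u-(J-\lambda)^{-1}u=(J_L-\lambda)^{-1}(J-J_L)v\to0$. So
$J_L\to J$ in the strong resolvent sense. By~\cite[Theorems~VIII.20(b)
and~VIII.24(b)]{RS80}, this implies strong convergence of bounded continuous
functions of the operators, and of their spectral projections on intervals whose
endpoints are not eigenvalues of $J$.
\end{proof}

\begin{lem}\label{LemTrace}
(i) Let $B_L\to B$ in trace norm, or in Hilbert--Schmidt norm, and let $C_L\to C$
be strongly convergent contractions. Then $C_LB_L\to CB$ in the same norm. If the
$C_L$ are self-adjoint, then also $B_LC_L\to BC$ in that norm.

(ii) Consider a product of a fixed number of strongly convergent contractions. If
one factor converges in trace norm, or two factors converge in Hilbert--Schmidt
norm, then the trace of the product converges to the trace of the product of the
limits.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemTrace}]
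The convergence $(C_L-C)B\to0$ is clear for $B$ of finite rank, and such
operators are dense in either norm. This gives the first claim of (i), and the
second follows by taking adjoints. For (ii), rotate the product so that it ends
with a distinguished factor, and cut it after each distinguished factor. By (i)
we obtain one piece that converges in trace norm, or two pieces that converge in
Hilbert--Schmidt norm.
\end{proof}

\end{document}
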